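\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{reml}[lem]{Remark}
\newtheorem{q}{Question}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\h{\mathbb{H}}
\def\O{\mathcal{O}}
\def\jac{\mathrm{Jac}}
\def\Fix{\mathrm{Fix}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}

\title{Completely decomposable Jacobians: forty-three new genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ekedahl and Serre asked whether in every genus there is a complex curve whose Jacobian is isogenous to a product of elliptic curves. We answer affirmatively in forty-three genera that were open, ranging from $59$ to $877$. Our curves are quotients of homology covers of genus-$2$ curves and of twice-punctured tori, of a modular curve of level $120$, and of a Shimura curve of discriminant $6$. The homology covers are treated from scratch. For the other two curves we start from Auffarth's theorem on $X_0(4800)$, which we propagate through an action of $A_5$ and the Jacquet--Langlands correspondence. The question for arbitrary genus remains open.
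\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{1}

We study the set of genera in which a Jacobian can split into elliptic factors. A single large curve with this property and with many automorphisms accounts for many genera at once, through its quotients. Most of the paper is spent constructing such curves and counting the fixed points of their automorphisms. Unless stated otherwise, curves are smooth, projective, connected and defined over $\C$.

\begin{defi}
A curve $X$ is \textbf{completely decomposable} if $\jac(X)$ is isogenous to a product of elliptic curves. We let $\mathcal D$ be the set of genera $g\ge1$ of such curves.
\end{defi}

In \cite{ES}, Ekedahl and Serre asked whether $\mathcal D$ contains every positive integer and whether, at the other extreme, it is finite. Using modular curves and unramified covers of curves of small genus, they showed that it contains all $g\le29$ and a list of further values ending with $1297$. The list was extended by Yamauchi \cite{Ya}, using the curves $X_0(N)$, and by Paulhus and Rojas \cite{PR}, using the group algebra decomposition and intermediate quotients. Paulhus and Sutherland \cite{PS} then searched the modular curves of level below $240$ for Jacobians that split over $\Q$. Most recently, Auffarth \cite{Au} showed that $889$ and $1777$ lie in $\mathcal D$; the latter is the largest known element.

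\subsection{Structure of the paper and main results}

In \S\ref{2} we collect three elementary facts on group actions. In \S\ref{3} we study abelian covers of exponent $6$. Over a curve of genus $2$ these are the genus-$1297$ curves of Ekedahl and Serre, and we compute the genera of several of their quotients. The reason why they decompose applies equally to a twice-punctured torus, and this ramified version produces smaller genera (cf.\ Propositions \ref{torus} and \ref{genus2}):

\begin{teo}\label{A}
The set $\mathcal D$ contains
$$59,\ 88,\ 152,\ 160,\ 162,\ 181,\ 209,\ 307,\ 321,\ 322,\ 323,\ 430,\ 631,\ 645.$$
\end{teo}

In \S\ref{4} we turn to modular curves. We use as a black box Auffarth's theorem that $X_0(4800)$ is completely decomposable. A double cover of this curve is again completely decomposable, and it carries a group of $11520$ automorphisms, which we describe explicitly (cf.\ Proposition \ref{fixmod}):

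\begin{teo}\label{B}
The set $\mathcal D$ contains
\begin{gather*}
87,\ 99,\ 133,\ 140,\ 141,\ 143,\ 147,\ 149,\ 197,\ 223,\ 284,\ 285,\ 289,\\
291,\ 293,\ 296,\ 297,\ 337,\ 421,\ 439,\ 445,\ 591,\ 593,\ 865,\ 877.
\end{gather*}
\end{teo}

In \S\ref{5} we transfer the same input to the quaternion algebra of discriminant $6$:

\begin{teo}\label{Cc}
There are completely decomposable Shimura curves of genus $117$, $233$, $241$ and $481$.
\end{teo}

To the best of our knowledge, none of these forty-three genera was known to lie in $\mathcal D$. We stress that we do not settle either question of Ekedahl and Serre in full, and that we do not exceed the record $1777$. In \S\ref{6} we pass to positive characteristic and list the small genera which remain open.

\section{Group actions and decomposability}\label{2}

\subsection{Descending to quotients}

Let a finite group $G$ act faithfully on a curve $X$. For $1\neq h\in G$ let $\Fix(h)$ be the number of fixed points of $h$, and for a subgroup $H\le G$ set
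$$\Sigma(H)=\sum_{1\neq h\in H}\Fix(h).$$

\begin{lem}\label{down}
If $X$ is completely decomposable, so is $X/H$. Its genus is
\begin{equation}\label{RH}
g(X/H)=1+\frac{2g(X)-2-\Sigma(H)}{2|H|}.
\end{equation}
\end{lem}
\begin{proof}
$\jac(X/H)$ is a quotient of $\jac(X)$, so its simple factors are among those of $\jac(X)$. Equation \eqref{RH} is the Riemann--Hurwitz formula.
\end{proof}

We will count fixed points with the following classical formula.

\begin{lem}\label{count}
Choose a point of $X$ above each branch point of $X\to X/G$, and let $G_1,\dots,G_n$ be the stabilizers of these points. For $1\ne h\in G$, let $\nu(h)$ be the number of conjugates of the subgroup $\langle h\rangle$. Then
$$\Fix(h)=\frac1{\nu(h)}\sum_i\,[G:G_i],$$
the sum being over those $i$ for which $G_i$ contains a conjugate of $h$.
\end{lem}
\begin{proof}
The other fibers contain no fixed point of $h$. Suppose that $G_i$ contains a conjugate of $h$. Stabilizers are cyclic, so each of the $[G:G_i]$ points in the $i$-th fiber is fixed by exactly one conjugate of $\langle h\rangle$. All these conjugates fix the same number of points of the fiber, and the claim follows.
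\end{proof}

\subsection{Ascending to covers}

The next lemma is a weak form of the idempotent relations of Kani and Rosen \cite{KR}.

\begin{lem}\label{up}
Suppose that $A_5$ acts on $X$, and let $t\in A_5$ be an involution. If $X/\langle t\rangle$ is completely decomposable, so is $X$.
\end{lem}
\begin{proof}
Every irreducible representation of $A_5$ has a nonzero vector fixed by $t$. Otherwise $t$ would act as $-1$; the representation would then be faithful, by simplicity, and $t$ would be central. It follows that $H_1(X,\C)$ is spanned by the translates of $H_1(X,\C)^{t}$. Hence $\jac(X)$ is the sum of the translates of the image of $\jac(X/\langle t\rangle)$.
\end{proof}

\section{Inside the homology cover}\label{3}

\subsection{Covers of exponent $6$}

Let $U$ be either a curve of genus $2$ or the complement of two distinct points $P,Q$ in an elliptic curve, and let $\overline U$ be its compactification. In both cases $U$ has Euler characteristic $-2$. Let $\iota$ be the hyperelliptic involution in the first case and $z\mapsto P+Q-z$ in the second. The quotient $U/\langle\iota\rangle$ is $\P^1$ or $\mathbb A^1$, so $\iota$ acts as $-1$ on $H_1(U,\Z)$.

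\begin{defi}
Set $A=H_1(U,\Z/6)$. The \textbf{homology cover} $Y\to\overline U$ is the compactification of the unramified cover $Y^0\to U$ defined by the surjection $\pi_1(U)\to A$.
\end{defi}

The kernel of this surjection is characteristic. So, if an automorphism $b$ of $U$ fixes a point $u$ and $\tilde u\in Y^0$ lies above $u$, then $b$ has a unique lift $\tilde b$ to $Y$ fixing $\tilde u$. This lift has the same order as $b$. Conjugation by $\tilde b$ acts on the deck group $A$ as $b_*$, so $\tilde b$ acts as $b_*$ on the fiber $A\cdot\tilde u$.

In genus $2$, the following result goes back to Ekedahl and Serre \cite{ES}.

\begin{prop}\label{hom}
If $\overline U$ is completely decomposable, so is $Y$.
\end{prop}
\begin{proof}
Let $\chi\neq1$ be a character of $A$. The $\chi$-eigenspace of $H^1(Y,\C)$ injects into that of $H^1(Y^0,\C)$, which is the first cohomology of $U$ with coefficients in a nontrivial local system of rank one. Such a local system has $H^0=H^2=0$, so its $H^1$ has dimension $2$.

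The primitive idempotents of $\Q[A]$ decompose $\jac(Y)$, up to isogeny, into $\jac(\overline U)$ and abelian subvarieties $B_\chi$, one for each Galois orbit of nontrivial characters. If $\chi$ has order $2$, then $\dim B_\chi\le1$ by the previous paragraph. Otherwise $\chi$ has order $3$ or $6$, its orbit is $\{\chi,\overline\chi\}$, and $\dim B_\chi\le2$.

Since $\iota$ has a fixed point in $U$, it lifts to an involution $\tilde\iota$ which acts on $A$ as $-1$. For $\chi$ of order $3$ or $6$, this involution preserves $B_\chi$ and exchanges the two eigenspaces in its homology. Therefore $B_\chi$ is isogenous to $(1+\tilde\iota)B_\chi\times(1-\tilde\iota)B_\chi$, and both factors have dimension $\frac12\dim B_\chi\le1$.
\end{proof}

\subsection{Twice-punctured tori}

Let $\omega=e^{2\pi i/3}$.

\begin{prop}\label{torus}
We have $59,88,181\in\mathcal D$.
\end{prop}
\begin{proof}
Let $U=E\setminus\{P,Q\}$. Then $A\simeq(\Z/6)^3$, and a small loop around either puncture has order $6$ in $A$. So
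$$2g(Y)-2=216\cdot2\cdot\tfrac56=360,$$
and Proposition \ref{hom} gives $181\in\mathcal D$.

Suppose now that $b$ is an automorphism of $E$ of order $\ell\in\{2,3\}$ which fixes $P$, $Q$ and the origin $0\in U$. Let $\tilde b$ be its lift fixing a point $\tilde u$ above $0$. In the group $A\rtimes\langle\tilde b\rangle$, the stabilizer of a point above $P$ or $Q$ is cyclic and meets $A$ in a subgroup of order $6$. Its only subgroup of order $\ell$ therefore lies in $A$, so $\tilde b$ has no fixed point above the punctures. We apply this twice.

\begin{enumerate}[(i)]
\item Take $E=\C/\Z[\omega]$ and $b(z)=\omega z$, whose fixed points are $0$ and $P,Q=\pm1/\sqrt{-3}$. The segments $[0,1]$, $[0,\omega]$, $[0,\omega^2]$ give three loops which cut $E$ into two triangles, centered at $P$ and $Q$. These loops form a basis of $H_1(U,\Z)$, and $b$ permutes them cyclically. Hence $b_*$ fixes $6$ elements of $A$, and $\Sigma(\langle\tilde b\rangle)=12$. By \eqref{RH}, the quotient has genus $1+348/6=59$.

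\item Take $E=\C/\Z[i]$ and $b(z)=-z$, with $P=i/2$ and $Q=(1+i)/2$. The remaining fixed points are $0$ and $1/2$. Let $h$ be the image of the real axis, and let $v_1,v_2$ be the images of the lines $\mathrm{Re}(z)=\pm1/4$, oriented upwards. They cut $E$ into two rectangles, centered at $P$ and $Q$, so they form a basis of $H_1(U,\Z)$. We have $b_*h=-h$ and $b_*v_1=-v_2$, which gives
\begin{equation}\label{oneminus}
(1-b_*)(a_0h+a_1v_1+a_2v_2)=2a_0h+(a_1+a_2)(v_1+v_2).
\end{equation}
Thus $\tilde b$ fixes $12$ points above $0$.

Let $\tilde v$ be the endpoint of the lift of $[0,1/2]$ starting at $\tilde u$. Then $\tilde b(\tilde v)$ is the endpoint of the lift of $[0,-1/2]$, so it differs from $\tilde v$ by the deck transformation $\pm h$. A fixed point above $1/2$ would force $h\in(1-b_*)A$, which \eqref{oneminus} excludes. So $\Sigma(\langle\tilde b\rangle)=12$, and the quotient has genus $1+348/4=88$.\qedhere
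\end{enumerate}
\end{proof}

\subsection{Curves of genus $2$}

We will use the curves
$$C_1:y^2=x^6+1,\qquad C_2:y^2=x^5+x,$$
with their respective automorphisms $b(x,y)=(e^{\pi i/3}x,y)$ and $\rho(x,y)=(-x,iy)$. Each has an involution with elliptic quotient, namely $\sigma=b^3$ and $(x,y)\mapsto(1/x,y/x^3)$, so both are completely decomposable.

Let $C$ be one of them, embedded in $J=\jac(C)$ by the choice of a base point. The homology cover is then $Y=[6]^{-1}(C)\subset J$, with $A=J[6]$ acting by translations, and $2g(Y)-2=2592$. An automorphism of $C$ extends to an affine automorphism of $J$. If it fixes the base point, the extension is a group automorphism and preserves $Y$; we denote it by the same letter.

\begin{lem}\label{fix2}
\begin{enumerate}[(i)]
\item Let the base point be a Weierstrass point and let $\eta\in J[2]$. The involution $z\mapsto\eta-z$ has $16$ fixed points on $Y$ if $\eta\in C$, and none otherwise.
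\item Let $C=C_1$, with any base point. If an affine involution $\tilde\sigma$ of $J$ covers the affine extension of $\sigma$ under $[6]$, it has $72$ fixed points on $Y$.
\item For $C_1$ with base point $(0,1)$ we have $\Fix(b)=3$ and $\Fix(b^2)=9$ on $Y$. For $C_2$ with base point $(0,0)$ we have $\Fix(\rho)=4$ on $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
\begin{enumerate}[(i)]
\item The fixed points in $J$ are the $16$ solutions of $2z=\eta$, and they all satisfy $6z=\eta$.

\item The involution $\sigma$ has two fixed points on $C_1$, so topologically it exchanges the two handles. We may therefore write $J=\mathbb T\times\mathbb T$ as a real torus, with $\mathbb T=(\R/\Z)^2$, so that the linear part $\sigma_*$ swaps the factors. An affine involution with this linear part has the form $(z_1,z_2)\mapsto(z_2+a,z_1-a)$, and its fixed locus is a translate of the diagonal. Hence $[6]$ maps the fixed locus of $\tilde\sigma$ onto that of $\sigma$ with degree $36$. The latter locus meets $C_1$ in two points.

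\item The eigenvalues on holomorphic differentials are $e^{\pi i/3},\omega$ for $b$ and $\pm i$ for $\rho$. So $1-b$, $1-b^2$ and $1-\rho$ are isogenies of degrees $3$, $9$ and $4$. Since $1+b^2+b^4=0$ and $\rho^2=-1$, their kernels lie in $J[6]$, which is contained in $Y$.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{genus2}
All the genera in Table \ref{tab1} lie in $\mathcal D$.
\end{prop}
\begin{proof}
By Proposition \ref{hom} and Lemma \ref{down}, we only have to define the groups $H$ in the table and compute $\Sigma(H)$. We identify points of $J$ with translations; nonzero translations have no fixed points.

In the first six rows the base point is a Weierstrass point $W_0$ of $C_1$, and $e_i=[W_i-W_0]$ for the other Weierstrass points $W_1,\dots,W_5$. These classes generate $J[2]$, subject to the single relation $e_1+\dots+e_5=0$, and $C_1\cap J[2]=\{0,e_1,\dots,e_5\}$. For $K\le J[2]$, Lemma \ref{fix2}(i) gives
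$$\Sigma(K\times\langle-1\rangle)=16\,|K\cap C_1|.$$
This settles the first five rows.

For the sixth, let $e=[\sigma(W_0)-W_0]$, which is one of the $e_i$. The affine extension of $\sigma$ is $z\mapsto\sigma_*z+e$. As $\sigma_*e=e$, we have $e=(e',e')$ in the coordinates used to prove Lemma \ref{fix2}(ii). Choose $a\in\mathbb T$ with $2a=e'$ and set
$$u=(a,-a),\qquad\tilde\sigma(z)=\sigma_*z+u.$$
Then $2u=6u=e$, so $\tilde\sigma$ is an involution covering $\sigma$, and $(-\tilde\sigma)^2$ is the translation by $e$. Hence $\langle-1,\tilde\sigma\rangle$ is dihedral of order $8$, and its cyclic subgroup of order $4$ acts freely. The other four elements are $z\mapsto-z$, $z\mapsto e-z$ and $z\mapsto\sigma_*z\pm u$, so $\Sigma=2\cdot16+2\cdot72$.

In the next four rows the base point is $(0,1)\in C_1$, and $\eta$ is a nonzero point of $J[2]$ fixed by $\sigma$. In the last one it is $(0,0)\in C_2$. Lemma \ref{fix2} gives, in order,
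$$\Sigma=72,\quad 2\cdot72,\quad 2\cdot9,\quad 2\cdot3+2\cdot9+72,\quad 2\cdot4+16.\qedhere$$
\end{proof}

\begin{table}[ht]
\caption{Quotients of the homology covers of $C_1$ and $C_2$.}\label{tab1}
\begin{tabular}{|c|l|c|c|c|}
\hline
\textbf{Curve}&\textbf{Generators of $H$}&$|H|$&$\Sigma(H)$&\textbf{Genus of $Y/H$}\\\hline
$C_1$&$-1$&2&16&645\\
$C_1$&$-1,\ e_1+e_2$&4&16&323\\
$C_1$&$-1,\ e_1$&4&32&321\\
$C_1$&$-1,\ e_1+e_2,\ e_1+e_3$&8&16&162\\
$C_1$&$-1,\ e_1,\ e_2$&8&48&160\\
$C_1$&$-1,\ \tilde\sigma$&8&176&152\\\hline
$C_1$&$\sigma$&2&72&631\\
$C_1$&$\sigma,\ \eta$&4&144&307\\
$C_1$&$b^2$&3&18&430\\
$C_1$&$b$&6&96&209\\\hline
$C_2$&$\rho$&4&24&322\\\hline
\end{tabular}
\end{table}

Propositions \ref{torus} and \ref{genus2} together give Theorem \ref{A}.

\section{A modular curve of level $120$}\label{4}

\subsection{A Galois cover of $X_0(3)^+$}

This section and the next rely on the following result.

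\begin{thm}[Auffarth \cite{Au}]\label{auff}
The curve $X_0(4800)$, of genus $889$, is completely decomposable.
\end{thm}

Let $\Delta=\Gamma_0(3)^+\le\PGL_2(\Q)$ be the group generated by $\Gamma_0(3)$ and the Fricke involution, and set
$$W=\begin{pmatrix}0&-1\\3&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad TW=\begin{pmatrix}3&-1\\3&0\end{pmatrix}.$$
Recall that $\Delta$ is a triangle group of type $(2,6,\infty)$, whose vertex stabilizers are generated by $W$, $TW$ and $T$. Let $\Gamma$ and $G$ be the kernel and the image of the reduction map
$$\Delta\longrightarrow\PGL_2(\Z/8)\times\PGL_2(\F_5),$$
and let $X$ be the compactification of $\Gamma\backslash\h$. Then $G$ acts faithfully on $X$.

We identify $\PGL_2(\F_5)$ with $S_5$, so that $\PSL_2(\F_5)=A_5$. Every unit of $\Z/8$ has square $1$, so the determinant is well defined on $\PGL_2(\Z/8)$. Let $D$ be its kernel, of order $|\SL_2(\Z/8)|/4=96$, and let $D^+$ be the subgroup of elements of determinant $1$ or $3$. The group $\Gamma_0(3)$ surjects onto $\SL_2(\Z/40)$, and $3$ is not a square modulo $5$. Therefore
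\begin{equation}\label{G}
G=\{(x,y)\in D^+\times S_5:\ x\in D\iff y\in A_5\},\qquad|G|=11520.
\end{equation}

\begin{prop}\label{X}
The curve $X$ is completely decomposable, and $2g(X)-2=3552$.
\end{prop}
\begin{proof}
The images of $W$, $TW$ and $T$ in $G$ have orders $2$, $6$ and $40$, so
$$2g(X)-2=11520\left(1-\tfrac12-\tfrac16-\tfrac1{40}\right)=3552.$$
Let $\Gamma'$ be the group of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\PSL_2(\Z)$ with $40\mid b$ and $120\mid c$. It contains $\Gamma$ and is conjugate to $\Gamma_0(4800)$ by a diagonal matrix. Its elements are scalar modulo $8$, because $ad\equiv1$ implies $a\equiv d$. Modulo $5$ they fill out the diagonal subgroup $\langle t\rangle\le\PSL_2(\F_5)$, which has order $2$. Hence $X/\langle(1,t)\rangle\simeq X_0(4800)$, and we conclude by Theorem \ref{auff} and Lemma \ref{up}, applied to $1\times A_5$.
\end{proof}

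\begin{reml}
The curve $X$ has genus $1777$, the value already obtained in \cite{Au}. Our interest is in its quotients.
\end{reml}

\subsection{Fixed points}

We first replace matrices modulo $8$ with affine transformations of $L=\Z[\omega]/4$. Set
\begin{gather*}
r(z)=\omega z,\qquad s(z)=-z,\qquad \tau(z)=z+2,\\
w(z)=-\overline z,\qquad\kappa(z)=\overline z,\qquad\kappa'(z)=\overline z+1+2\omega.
\end{gather*}

\begin{lem}\label{affine}
The group $D^+$ can be identified with the group of maps
$$z\mapsto\pm\omega^kz+a,\qquad z\mapsto\pm\omega^k\overline z+a\qquad(k\in\Z/3,\ a\in L),$$
with $D$ consisting of those with the plus sign. Under this identification, the images of $W$, $TW$ and $T^4$ are conjugate to $w$, $rs$ and $\tau$, respectively.
\end{lem}
\begin{proof}
The kernel $L'$ of $D\to\SL_2(\F_2)$ has order $16$. It is the image of $\Gamma(2)$, so it is generated by $T^2$ and its transpose. These have order $4$ and commute in $D$, since
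$$\begin{pmatrix}5&2\\2&1\end{pmatrix}\equiv5\begin{pmatrix}1&2\\2&5\end{pmatrix}\pmod8.$$
So $L'\simeq(\Z/4)^2$. Reduction modulo $2$ and the determinant identify $D^+/L'$ with $\SL_2(\F_2)\times\Z/2$.

The three nonzero classes of $L'/2L'$ correspond to the three cusps of $\Gamma(2)$, so an element $r\in D$ of order $3$ permutes them cyclically. Hence $r$ fixes no nonzero element of $L'$, and $1+r+r^2$ annihilates $L'$. We may thus identify $L'$ with $L$ in such a way that $r$ acts as $\omega$ and $T^2$ corresponds to $1$. By the Frattini argument, the normalizer of $\langle r\rangle$ surjects onto $D^+/L$. It meets $L$ trivially, so it is a complement.

The element $T$ fixes $1\in L$ and inverts $r$ modulo $L$, so it acts on $L$ by complex conjugation. The matrix $\mathrm{diag}(1,3)$ inverts both generators, so it acts as $-1$. This gives the description of $D^+$ and $D$, and shows that $T^4=\tau$.

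Both $W$ and $TW$ have determinant $3$, and modulo $2$ they have orders $2$ and $3$. So $TW$ has linear part $-\omega^{\pm1}$. It has a fixed point, because $1+\omega^{\pm1}$ is a unit, and it is therefore conjugate to $(rs)^{\pm1}$; these two elements are conjugate under $\kappa$. Similarly, after conjugation by a power of $r$ we have $W(z)=-\overline z+a$, and $W^2=1$ forces $a\in\Z/4$. Every such $a$ has the form $u+\overline u$, so $W$ is conjugate to $w$ by a translation.
\end{proof}

\begin{prop}\label{fixmod}
Let $h=(x,y)\in G$ have order $2$, $3$, $5$ or $6$. On $X$ we have
$$\Fix(h)=\begin{cases}
96&\text{if $x$ is conjugate to $\tau$ and $y=1$},\\
48&\text{if $x$ is conjugate to $w$ or to $s$, and $y$ is a transposition},\\
48&\text{if $x=1$ and $y$ is a $5$-cycle},\\
6&\text{if $x$ and $y$ both have order $3$, or both have order $6$},\\
0&\text{otherwise}.
\end{cases}$$
The conjugates of $s$ are the four maps $z\mapsto-z+2a$, and those of $w$ are the twelve involutions with linear part $-\omega^k\overline z$.
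\end{prop}
\begin{proof}
The last assertion is immediate for $s$, and for $w$ it was shown in the proof of Lemma \ref{affine}. In $S_5$, the images of $W$, $TW$ and $T$ are a transposition, an element of order $6$ and a $5$-cycle. By Lemma \ref{affine}, the first four cases are therefore exactly the conjugates of the elements of order $2$, $3$, $5$ or $6$ in the three vertex stabilizers. These stabilizers have indices $5760$, $1920$ and $288$, and no class meets two of them.

The group $D^+$ has $32$ elements of order $3$ and $32$ of order $6$, and $S_5$ has $20$ of each. Each class involved is a single orbit of $D\times A_5\le G$. So Lemma \ref{count} gives
\begin{gather*}
\Fix(W)=\frac{5760}{12\cdot10}=48,\qquad\Fix((TW)^3)=\frac{1920}{4\cdot10}=48,\\
\Fix(TW)=\Fix((TW)^2)=\frac{1920}{32\cdot20/2}=6,\\
\Fix(T^{20})=\frac{288}{3}=96,\qquad\Fix(T^8)=\frac{288}{6}=48.\qedhere
\end{gather*}
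\end{proof}

\subsection{The quotients}

Let $c=(123)\in A_5$, and let $V\le1\times A_5$ be the Klein group generated by $(1,(12)(34))$ and $(1,(13)(24))$.

\begin{proof}[Proof of Theorem \ref{B}]
We apply Lemma \ref{down} to $X$ and to the groups in Table \ref{tab2}, which lie in $G$ by \eqref{G}. Their orders follow from these relations in $D^+$:
\begin{itemize}
\item $s$, $\tau$, $w$, $\kappa$ and $\kappa'$ are involutions, and $w=s\kappa$;
\item $s$ commutes with $r$, $\kappa$ and $\tau$, while $\kappa$ and $w$ invert $r$;
\item $w\kappa'=\kappa'w$ is the map $z\mapsto-z+1+2\omega$.
\end{itemize}
Every nontrivial element of these groups has order $2$, $3$, $5$ or $6$, so $\Sigma(H)$ is given by Proposition \ref{fixmod}. Observe that $s\tau$ is conjugate to $s$, while $w\kappa'$ is not. In the table, a summand $n\cdot m$ stands for $n$ elements having $m$ fixed points each.
\end{proof}

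\begin{table}[ht]
\caption{Subgroups of $G$ and genera of the corresponding quotients of $X$.}\label{tab2}
\begin{tabular}{|l|c|l|c|}
\hline
\textbf{Generators of $H$}&$|H|$&$\Sigma(H)$&\textbf{Genus of $X/H$}\\\hline
$(s,(12))$&2&$1\cdot48$&877\\
$(\tau,1)$&2&$1\cdot96$&865\\\hline
$(r,1)$&3&$0$&593\\
$(r,c)$&3&$2\cdot6$&591\\\hline
$V$&4&$0$&445\\
$(w,(12)),\ (\kappa',1)$&4&$1\cdot48$&439\\
$(s,(12)),\ (\tau,1)$&4&$1\cdot96+2\cdot48$&421\\\hline
$(1,(12345))$&5&$4\cdot48$&337\\\hline
$(r,1),\ (\kappa,1)$&6&$0$&297\\
$(r,c),\ (\kappa,(12)(45))$&6&$2\cdot6$&296\\
$(1,c),\ (s,(45))$&6&$1\cdot48$&293\\
$(r,c),\ (s,(45))$&6&$1\cdot48+4\cdot6$&291\\
$(1,c),\ (\tau,1)$&6&$1\cdot96$&289\\
$(1,c),\ (s,(12))$&6&$3\cdot48$&285\\
$(r,c),\ (w,(12))$&6&$3\cdot48+2\cdot6$&284\\\hline
$V,\ (\kappa,1)$&8&$0$&223\\\hline
$(r,1),\ (1,c)$&9&$4\cdot6$&197\\\hline
$V,\ (1,c)$&12&$0$&149\\
$V,\ (r,c)$&12&$8\cdot6$&147\\
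$(1,c),\ (w,(12)),\ (\kappa',1)$&12&$3\cdot48$&143\\
$(r,1),\ (\kappa,1),\ (s,(12))$&12&$4\cdot48$&141\\
$(r,c),\ (s,(45)),\ (w,(12))$&12&$4\cdot48+4\cdot6$&140\\
$(1,c),\ (s,(12)),\ (\tau,1)$&12&$1\cdot96+6\cdot48$&133\\\hline
$(r,1),\ (1,c),\ (\kappa,(12)(45))$&18&$4\cdot6$&99\\
$(r,1),\ (1,c),\ (w,(12))$&18&$9\cdot48+4\cdot6$&87\\\hline
\end{tabular}
\end{table}

\section{A Shimura curve of discriminant $6$}\label{5}

\subsection{Transferring the decomposition}

Let $B$ be the quaternion algebra over $\Q$ ramified at $2$ and $3$, let $\O$ be a maximal order and set $\O_p=\O\otimes\Z_p$. A superscript $1$ denotes the elements of reduced norm $1$. The Fuchsian group $\O^1/\{\pm1\}$ is cocompact, of signature $(0;2,2,3,3)$; see \cite[\S3]{El}. Let $\Pi$ be the maximal ideal of $\O_2$, so that $\Pi^2=2\O_2$, and set
$$N=\Z_2^\times(1+\Pi^5),\qquad F=\O_2^1/(\O_2^1\cap N).$$

Since $\Z_2\cap\Pi^5=8\Z_2$, the group $\O_2^\times/N$ has order $3\cdot4^4/4=192$. The reduced norm maps $\O_2^\times$ onto $\Z_2^\times$ and $N$ onto $1+8\Z_2$, so $|F|=48$. By strong approximation \cite[Chapter 28]{Vo}, the reduction map
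$$\O^1/\{\pm1\}\longrightarrow F\times\PSL_2(\F_5)=F\times A_5$$
is surjective. Let $Z$ be the quotient of $\h$ by its kernel. Elliptic elements have trace $0$ or $\pm1$, so they are not scalar modulo $5$. The kernel is therefore torsion-free, and
\begin{equation}\label{gZ}
2g(Z)-2=2880\left(-2+2\cdot\tfrac12+2\cdot\tfrac23\right)=960.
\end{equation}

We need two standard facts.
\begin{enumerate}[(a)]
\item Let $p\in\{2,3\}$, and let $\pi$ be an irreducible smooth representation of $(B\otimes\Q_p)^\times$ which is trivial on the $m$-th unit group of $\O_p$, the $0$-th one being $\O_p^\times$. Then its Jacquet--Langlands transfer to $\GL_2(\Q_p)$ has conductor dividing $p^{m+1}$ \cite[Chapter 13]{BH}.
\item Let $K\le\widehat\O^\times$ be an open subgroup containing $\widehat\Z^\times$, and let $M_K/\Q$ be the Shimura curve of level $K$, which may be geometrically disconnected. Every $\Q$-simple factor of $\mathrm{Pic}^0(M_K)$ is isogenous to the abelian variety attached to a weight-$2$ newform with trivial character. This newform is the transfer of an automorphic representation of $B^\times$ with a nonzero $K$-fixed vector. The statement combines the Jacquet--Langlands correspondence \cite{JL}, the Eichler--Shimura relation \cite{Sh} and Faltings's isogeny theorem \cite{Fa}.
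\end{enumerate}

\begin{prop}\label{Z}
The curve $Z$ is completely decomposable.
\end{prop}
\begin{proof}
Define $K=\prod_pK_p$ as follows: $K_2=N$, $K_5\le\GL_2(\Z_5)$ is the group of matrices which are diagonal modulo $5$, and $K_p=\O_p^\times$ for all other $p$. The group $K_5$ is conjugate in $\GL_2(\Q_5)$ to the standard subgroup of level $\Gamma_0(25)$. By (a), the newforms appearing in (b) have level dividing $2^6\cdot3\cdot5^2=4800$. So, by Theorem \ref{auff}, every connected component of $M_K(\C)$ is completely decomposable.

One of these components is $(\O^1\cap K)\backslash\h=Z/\langle(1,t)\rangle$, where $t$ is the diagonal involution of $\PSL_2(\F_5)$. We conclude by Lemma \ref{up}.
\end{proof}

\subsection{Involutions}

Let $\varepsilon_1\in\O^1$ be an element of trace zero, so that it fixes one of the two elliptic points of order $2$. By the Skolem--Noether theorem, we may identify $\O_2$ with the completion of the Hurwitz order in such a way that $\varepsilon_1=i$.

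\begin{lem}\label{fixZ}
Let $t\in A_5$ be an involution. On $Z$ we have $\Fix(i,t)=32$ and $\Fix(i,1)=\Fix(1,t)=0$.
\end{lem}
\begin{proof}
Two elements $x,y\in\O_2^1$ have the same image in $F$ exactly when $32$ divides the norm of $x-\lambda y$ for some $\lambda\in\Z_2^\times$. In particular, $1,i,j,k$ have distinct images.

We claim that the conjugacy class of $i$ in $F$ is $\{i,j,k\}$. Set $U_m=\O_2^1\cap(1+\Pi^m)$. If $1+2^ny$ has norm $1$, with $n\ge1$ and $y\in\O_2$, then $y$ has even trace, so $y\in\Z_2+\Pi$. This gives $U_2=\pm U_3$ and $U_4\subset N$. The elements $1,i,j,k$ represent $U_1/U_2$, and they commute with $i$ up to sign. Moreover $[U_1,U_3]\subset U_4$. So the image of $U_1$ centralizes $i$. This image has index $3$ in $F$, and conjugation by $(-1+i+j+k)/2$ permutes $i,j,k$ cyclically, which proves the claim.

Next, choose $u\in\O$ of norm $3$; it generates the two-sided ideal above $3$, so it normalizes $\O$. As $\Z[i]$ has no element of norm $3$, $u$ exchanges the two elliptic points of order $2$. The second one is therefore fixed by $\varepsilon_2=u\varepsilon_1u^{-1}$. Since $u\in\O_2^1\cdot(i+j+k)$, the image of $\varepsilon_2$ in $F$ is conjugate to that of
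$$(i+j+k)\,i\,(i+j+k)^{-1}=\tfrac13(-i+2j+2k).$$
For odd $\lambda$, neither $(1+\lambda)^2+8$ nor $(2-\lambda)^2+5$ is divisible by $32$. Hence this image is none of $i,j,k$.

Both $\varepsilon_1$ and $\varepsilon_2$ have nontrivial image in each factor of $F\times A_5$, so $(i,1)$ and $(1,t)$ have no fixed points. The element $(i,t)$ is conjugate to the image of $\varepsilon_1$ and not to that of $\varepsilon_2$. Lemma \ref{count} then gives $\Fix(i,t)=1440/(3\cdot15)=32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cc}]
By \eqref{RH}, \eqref{gZ} and Lemma \ref{fixZ}, the quotients of $Z$ by
$$\{1\},\qquad\langle(1,t)\rangle,\qquad\langle(i,t)\rangle,\qquad\langle(i,1),(1,t)\rangle$$
have genus $481$, $241$, $233$ and $117$, respectively. They are completely decomposable by Proposition \ref{Z} and Lemma \ref{down}.
\end{proof}

\section{Applications and remaining gaps}\label{6}

\subsection{Positive characteristic}

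\begin{cor}
Let $g$ be one of the genera in Theorems \ref{A}, \ref{B} and \ref{Cc}. For all but finitely many primes $p$, there is a curve of genus $g$ over $\overline\F_p$ whose Jacobian is isogenous to a product of elliptic curves.
\end{cor}
\begin{proof}
For $g=181$, take $U$ as in case (i) of the proof of Proposition \ref{torus}. Each of our curves is then a cover of $\P^1$ with algebraic branch points, so it is defined over $\overline\Q$. So are the elliptic factors of its Jacobian and an isogeny to their product. All these data spread out over the ring of $S$-integers of a number field, for some finite set $S$, and we can reduce them at any prime outside $S$.
\end{proof}

\subsection{Small genera}

Four of our genera, namely $59$, $87$, $88$ and $99$, are below $100$. As far as we know, the integers $g\le100$ whose membership in $\mathcal D$ is still undecided are
$$56,\ 60,\ 66,\ 70,\ 74,\ 83,\ 84,\ 86,\ 90,\ 92,\ 94,\ 96,\ 98,\ 100.$$
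All but one are even. In our examples, even genus requires an automorphism with unusually few fixed points, and we have found no quotient whose genus is on this list. We close with the first case:

\begin{q}
Is there a completely decomposable curve of genus $56$?
\end{q}

\end{document}
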